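# A short proof of the additivity of derived limits in the Cohen model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bannister proved that adding at least $\beth_\omega(\kappa)$ Cohen reals makes derived limits additive for all $\Omega_\kappa$ systems. We give a short proof that uses no partition theorem and no $\Delta$-system lemma. The forcing argument concerns a single Cohen sequence and is the same in every degree. It also gives more: $\max(\kappa,\aleph_{n+1})$ Cohen reals suffice through degree $n$. In particular, it is consistent that $\lim^n\mathbf A_{2^{\aleph_0}}=0$ for all $n\ge1$.

## 1. Introduction

An *$\Omega_\kappa$ system*, or simply a *system*, is a family $\mathcal G=(\mathcal G_\alpha)_{\alpha<\kappa}$ of towers
$$\mathcal G_\alpha=(G_{\alpha,0}\leftarrow G_{\alpha,1}\leftarrow\cdots)$$
of arbitrary abelian groups. It determines an inverse system $G$ over $\omega^\kappa$, ordered coordinatewise, with $G_x=\bigoplus_{\alpha<\kappa}G_{\alpha,x(\alpha)}$. The additivity problem asks whether the canonical map
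$$\bigoplus_{\alpha<\kappa}\lim\nolimits^n\mathcal G_\alpha\longrightarrow\lim\nolimits^nG\tag{1}$$
is an isomorphism. When $G_{\alpha,k}=\mathbb Z^k$ with the projections as bonding maps, $G$ is called $\mathbf A_\kappa$, and $\mathbf A=\mathbf A_\omega$. In that case, additivity in degree $n\geq1$ means $\lim^n\mathbf A_\kappa=0$.

### Previous results

The problem comes from the work of Mardešić and Prasolov on strong homology [MP]. They showed that CH implies $\lim^1\mathbf A\ne0$. Kamo [Ka] showed that $\lim^1\mathbf A=0$ after adding $\aleph_2$ Cohen reals.

Bergfalk and Lambie-Hanson [BL] used a weakly compact cardinal to obtain a model in which $\lim^n\mathbf A=0$ for all $n\geq1$. Bannister, Bergfalk and Moore [BBM] proved that in this model strong homology is additive on locally compact separable metric spaces. Bergfalk, Hrušák and Lambie-Hanson [BHL] obtained the vanishing of all higher limits of $\mathbf A$ by adding $\beth_\omega$ Cohen reals. The general result is the following.

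**Theorem** (Bannister [B1, Theorem 1.2]). *If $\chi\ge\beth_\omega(\kappa)$, then $\operatorname{Add}(\omega,\chi)$ forces that (1) is an isomorphism for every $\Omega_\kappa$ system and every $n$.*

The proof in [B1] builds on [BHL]. It uses a higher-dimensional $\Delta$-system lemma, which refines the Erdős–Rado theorem, to establish a partition principle in the extension. A recursion on formal sums turns this principle into a trivialization on a set of Cohen sequences. The trivialization is then propagated, using the structure of injective towers and two notions of triviality.

Bannister later reduced additivity for systems of finitely generated groups to the vanishing of the higher limits of $\mathbf A_\kappa$ [B2]. That reduction still needs the forcing argument as input. I know of no earlier proof of the theorem that avoids higher-dimensional partition arguments.

### What is new

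We give a short proof of a stronger statement.

**Theorem 1.** *Let $N<\omega$ and $\chi\ge\max(\kappa,\aleph_{N+1})$. Then $\operatorname{Add}(\omega,\chi)$ forces that (1) is an isomorphism for every $\Omega_\kappa$ system and every $n\le N$. Hence, if $\chi\ge\max(\kappa,\aleph_\omega)$, it forces this for every $n$.*

Since $\beth_\omega(\kappa)\ge\max(\kappa,\aleph_\omega)$ for infinite $\kappa$, this contains Bannister's theorem. The case of finite $\kappa$ needs no forcing (see §2). In §6 we note that $\aleph_{N+1}$ is optimal for $N\geq1$, and we answer a question from [B1] and [B2].

The idea is as follows. If $\omega^\kappa$ had a largest element $\infty$, every cocycle $c$ of positive degree would be the coboundary of its cone $c(\infty,\cdot)$. In coordinate $\alpha$, we replace $\infty$ by a filter along which $x(\alpha)$ tends to infinity. One Cohen sequence provides filters for which the resulting cone has finite supports on a prescribed small set of indices (Lemma 2). This cone takes values in reduced powers of the groups, and the induction hypothesis lets us return to the original groups.

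The plan of trivializing on a set of Cohen sequences and then propagating comes from [BHL]. So does the device of raising a Cohen sequence at a coordinate that the relevant conditions do not mention. Lemma 3 is a version of the propagation lemmas of [BHL, §4] and [B1, §4], with a shorter proof that applies to all systems. Varying the coefficient system is also a theme of [B1] and [B2]. The new ingredients are Lemma 2 and the reduced-power cone.

No result of those papers is used in the proof. We assume only textbook facts about derived limits and Cohen forcing, recalled below.

## 2. Cochains

Let $F$ be an inverse system of abelian groups over $\omega^\kappa$, and let $X\subseteq\omega^\kappa$. For a tuple $\mathbf x$, write $\bigwedge\mathbf x$ for its coordinatewise minimum and $\mathbf x^i$ for the tuple with entry $i$ omitted.

Let $C^n(X,F)$ be the group of alternating functions $c$ on $X^{n+1}$ with $c(\mathbf x)\in F_{\bigwedge\mathbf x}$. Here *alternating* means that $c$ changes sign under transpositions and vanishes on tuples with a repeated entry. The differential is
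$$dc(\mathbf x)=\sum_i(-1)^ic(\mathbf x^i),$$
where, as throughout, bonding maps are suppressed.

This is the usual Čech complex, and $H^nC(\omega^\kappa,F)=\lim^nF$ naturally in $F$. We recall the reason. The left side is a $\delta$-functor equal to $\lim$ in degree $0$. Moreover, $F$ embeds in the inverse system $x\mapsto\prod_{y\le x}F_y$. The complex of the latter is the product, over $y$, of the cochain complexes of the full simplex on $\{x:x\ge y\}$ with coefficients in $F_y$, so it has no cohomology in positive degrees. Thus the $\delta$-functor is effaceable, and hence is the derived functor [Gr, Proposition 2.2.1].

For a system $\mathcal G$, write $C(X,\mathcal G)$ for $C(X,G)$. Each value $c(\mathbf x)$ has coordinates $c(\mathbf x)_\alpha$ and a finite support in $\kappa$. Let $C_{\rm fin}(X,\mathcal G)$ be the subcomplex of cochains for which a single finite set contains the supports of all the values. It is the direct sum, over $\alpha$, of the complexes of the inverse systems $x\mapsto G_{\alpha,x(\alpha)}$.

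Derived limits are unchanged by pullback along a monotone cofinal map of directed sets [Ma, Theorem 14.9], such as $x\mapsto x(\alpha)$. This identification is how (1) is defined. Thus (1) is the map on cohomology induced by the inclusion $C_{\rm fin}(\omega^\kappa,\mathcal G)\subseteq C(\omega^\kappa,\mathcal G)$. For finite $\kappa$ these complexes are equal, so assume from now on that $\kappa$ is infinite.

Put
$$h^n(X,\mathcal G)=H^n\bigl(C(X,\mathcal G)/C_{\rm fin}(X,\mathcal G)\bigr).$$
We use three formal properties of these groups.

**(H1)** If $h^n(\omega^\kappa,\mathcal G)=0$ for all $n\le N$, then (1) is an isomorphism for all $n\le N$. This follows from the long exact sequence of $C_{\rm fin}\subseteq C$.

**(H2)** A short exact sequence of systems gives a long exact sequence of the groups $h^n(X,-)$. Indeed, sums and products of abelian groups are exact, so $C(X,-)$ and $C_{\rm fin}(X,-)$ are exact functors. By the snake lemma, so is their quotient.

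**(H3)** Every class in $h^n(X,\mathcal G)$ is represented by a cocycle of $C^n(X,\mathcal G)$. A cocycle represents $0$ if and only if it becomes a coboundary after finitely many coordinates $\alpha$ are set to zero. Both statements hold because setting finitely many coordinates to zero commutes with $d$ and does not change a cochain modulo $C_{\rm fin}$.

## 3. The forcing lemma

As $\chi\ge\kappa$, we may present $\operatorname{Add}(\omega,\chi)$ as the poset $\operatorname{Fn}(\chi\times\kappa,\omega)$ of finite partial functions. Let $W$ be a generic extension of $V$ by this poset. Let $f_\xi\in\omega^\kappa$, for $\xi<\chi$, be the generic sequences, and put $W_\xi=V[\langle f_\eta:\eta\ne\xi\rangle]$. Cardinals are preserved, and we have two standard facts [Ku, Chapters VII–VIII].

**(F1)** The sequence $f_\xi$ is $\operatorname{Fn}(\kappa,\omega)$-generic over $W_\xi$, and $W=W_\xi[f_\xi]$. This is the product lemma.

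**(F2)** If $R\in W$ is a subset of a ground-model set and $|R|\le\lambda$, with $\lambda$ infinite, then $R\in W_\xi$ for all but at most $\lambda$ many $\xi$. Indeed, by the countable chain condition, an enumeration of $R$ is decided by $\lambda$ many countable antichains.

For $\aleph_m\le\chi$, put
$$X_m=\{f_\xi:\xi<\omega_m\}.$$
Call $A\subseteq\omega^\kappa$ *pointwise unbounded* if $\{a(\alpha):a\in A\}$ is infinite for every $\alpha<\kappa$. By genericity, $X_0$ is pointwise unbounded, and hence so is every superset of it.

**Lemma 2.** *Work in $W$, and suppose that $\aleph_{n+1}\le\chi$ and $X_{n+1}\subseteq X\subseteq\omega^\kappa$. Let $s_i:X\to[\kappa]^{<\omega}$, for $i\in I$, be a family of functions with $|I|\le\aleph_n$. Then there are proper filters $\mathcal F_\alpha$ on $X$, for $\alpha<\kappa$, such that:*

*(a) $\{x:x(\alpha)\ge k\}\in\mathcal F_\alpha$ for all $\alpha<\kappa$ and $k<\omega$;*

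*(b) for each $i\in I$, we have $\{x:\alpha\notin s_i(x)\}\in\mathcal F_\alpha$ for all but finitely many $\alpha$.*

*Proof.* We may assume that $I$ is a cardinal. For $\alpha<\kappa$, $k<\omega$ and finite $u\subseteq I$, put
$$B(\alpha,k,u)=\{x\in X:\ x(\alpha)\ge k\text{ and }\alpha\notin s_i(x)\text{ for all }i\in u\}.$$
Let $R$ be the set of triples $(\alpha,k,u)$ for which this set is empty.

For fixed $k$ and $u$, only finitely many $\alpha$ satisfy $(\alpha,k,u)\in R$. Otherwise, let $E$ be a countably infinite set of such $\alpha$, and use (F2) to choose $\xi<\omega_1$ with $E\in W_\xi$. By genericity, $f_\xi(\alpha)\ge k$ for infinitely many $\alpha\in E$. One of these lies outside the finite set $\bigcup_{i\in u}s_i(f_\xi)$, and then $f_\xi\in B(\alpha,k,u)$, a contradiction.

Thus $|R|\le\aleph_n$. By (F2), fix $\xi<\omega_{n+1}$ with $R\in W_\xi$. Write $f=f_\xi$ and $t_i=s_i(f)$. We now force with $\operatorname{Fn}(\kappa,\omega)$ over $W_\xi$. Let $\dot f$ be the canonical name for the generic sequence, and let $\dot t$ be a name for $\langle t_i:i\in I\rangle$. Since $f\in X$, the following statement is true in $W$, so some finite $p\subseteq f$ forces it:
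$$\text{for all }(\alpha,k,u)\in\check R,\qquad \dot f(\alpha)<k\quad\text{or}\quad\alpha\in\bigcup_{i\in u}\dot t_i.\tag{2}$$
In $W$, choose for each $i\in I$ a finite $p_i$ such that
$$p\subseteq p_i\subseteq f,\qquad p_i\Vdash\dot t_i=\check t_i,\qquad t_i\subseteq\operatorname{dom}p_i.$$

We claim that
$$\text{if }\alpha\notin\operatorname{dom}p_i\text{ for all }i\in u,\text{ then }B(\alpha,k,u)\ne\varnothing.\tag{3}$$
For $u=\varnothing$, this holds because $X$ is pointwise unbounded. For $u\neq\varnothing$, consider
$$q=\bigcup_{i\in u}p_i\cup\{(\alpha,k)\}.$$
This is a condition, since the $p_i$ are all contained in $f$ and are undefined at $\alpha$. It extends $p$, so it forces (2). It also forces $\dot f(\alpha)=k$ and $\alpha\notin\bigcup_{i\in u}\dot t_i$. Hence it forces $(\alpha,k,u)\notin\check R$. Since $R$ belongs to the model over which we are forcing, it follows that $(\alpha,k,u)\notin R$, whether or not $q\subseteq f$. This proves (3).

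For fixed $\alpha$, the sets $B(\alpha,k,u)$ covered by (3) are nonempty and closed under finite intersections. Let $\mathcal F_\alpha$ be the filter they generate. Taking $u=\varnothing$ gives (a). Taking $k=0$ and $u=\{i\}$ gives (b), with all exceptions in $\operatorname{dom}p_i$. ∎

## 4. Propagation

The next lemma is a theorem of ZFC.

**Lemma 3.** *Let $n\ge1$ and $A\subseteq X\subseteq\omega^\kappa$. Suppose that $A$ is pointwise unbounded and that $h^j(A,\mathcal H)=0$ for all $j<n$ and all systems $\mathcal H$. Then every cocycle $c\in C^n(X,\mathcal G)$ that vanishes on $A^{n+1}$ is a coboundary.*

*Proof.* For $y\in\omega^\kappa$, let $\mathcal G^y$ be the truncated system with groups $G_{\alpha,\min(k,y(\alpha))}$. Consider the augmented complex
$$K_y:\qquad 0\to G_y\to C^0(A,\mathcal G^y)\to C^1(A,\mathcal G^y)\to\cdots.$$
We regard an element of $G_y$ as a cochain of degree $-1$, defined on the empty tuple, with the same formula for $d$.

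The subcomplex formed by $G_y$ and $C_{\rm fin}(A,\mathcal G^y)$ is a direct sum over $\alpha<\kappa$. Its $\alpha$th summand is contractible: choose $a\in A$ with $a(\alpha)\ge y(\alpha)$, and put $(Te)(\mathbf a)=e(a,\mathbf a)$. By the choice of $a$, this value lies in the correct group, and $dT+Td=\mathrm{id}$. The quotient of $K_y$ by this subcomplex has cohomology $h^j(A,\mathcal G^y)$. Therefore $K_y$ is exact in degrees $-1,\dots,n-1$.

Define the *rank* of a tuple from $X$ to be the number of its entries outside $A$. Suppose that the cocycle $c$ vanishes on tuples of rank less than $r$, where $1\le r\le n+1$. This is given for $r=1$. It suffices to show that, after subtracting a coboundary, $c$ vanishes on tuples of rank at most $r$.

Fix one enumeration $\mathbf y$ of each $r$-element subset of $X\setminus A$, and put
$$c_{\mathbf y}(\mathbf a)=c(\mathbf a,\mathbf y)\qquad(\mathbf a\in A^{n+1-r}).$$
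This is a cochain of degree $n-r$ in $K_{\bigwedge\mathbf y}$. For $\mathbf a\in A^{n+2-r}$, the terms of $dc(\mathbf a,\mathbf y)$ that omit an entry of $\mathbf y$ have rank $r-1$ and vanish. Hence $dc_{\mathbf y}(\mathbf a)=dc(\mathbf a,\mathbf y)=0$.

If $r=n+1$, exactness in degree $-1$ gives $c_{\mathbf y}=0$ for all $\mathbf y$, so $c=0$.

If $r\le n$, exactness gives $c_{\mathbf y}=db_{\mathbf y}$ for some $b_{\mathbf y}$ in $K_{\bigwedge\mathbf y}$. Let $b\in C^{n-1}(X,\mathcal G)$ be the alternating cochain that satisfies $b(\mathbf a,\mathbf y)=b_{\mathbf y}(\mathbf a)$ and vanishes on tuples of rank other than $r$. Then $db$ vanishes in ranks less than $r$, and
$$db(\mathbf a,\mathbf y)=db_{\mathbf y}(\mathbf a)=c(\mathbf a,\mathbf y).$$
So $c-db$ vanishes in ranks at most $r$. ∎

## 5. Proof of Theorem 1

Work in $W$. We prove the following by induction on $n\le N$:
$$h^n(X,\mathcal G)=0\quad\text{for every system }\mathcal G\text{ and every }X\text{ with }X_{n+1}\subseteq X\subseteq\omega^\kappa.\tag{4}$$
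By (H1), the case $X=\omega^\kappa$ gives the theorem.

By (H3), it suffices to show that each cocycle $c\in C^n(X,\mathcal G)$ represents $0$. Put $A=X_n$. The induction hypothesis gives
$$h^j(A,\mathcal H)=0\quad\text{for all }j<n\text{ and all systems }\mathcal H.\tag{5}$$
Apply Lemma 2 to the functions
$$s_{\mathbf a}(x)=\operatorname{supp}c(x,\mathbf a)\qquad(\mathbf a\in A^n),$$
of which there are at most $\aleph_n$. Let $\mathcal F_\alpha$ be the resulting filters.

**The case $n=0$.** There is just one function, $x\mapsto\operatorname{supp}c(x)$. By (b), for all $\alpha$ outside some finite set, $c(x)_\alpha=0$ for $\mathcal F_\alpha$-almost all $x$. Fix such an $\alpha$ and any $z\in X$. By (a), there is an $x$ with $c(x)_\alpha=0$ and $x(\alpha)\ge z(\alpha)$. Then $dc(x,z)=0$ gives $c(z)_\alpha=0$. Thus $c\in C^0_{\rm fin}(X,\mathcal G)$.

**The case $n\ge1$.** Form the system $\mathcal G^*$ of reduced powers
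$$G^*_{\alpha,k}=(G_{\alpha,k})^X/\mathcal F_\alpha.$$
Its elements are functions into $G_{\alpha,k}$ defined $\mathcal F_\alpha$-almost everywhere, identified when they agree almost everywhere. The bonding maps act pointwise. Since the filters are proper, the constant functions embed $\mathcal G$ in $\mathcal G^*$.

For $\mathbf a\in A^n$, define
$$b(\mathbf a)_\alpha=\bigl[\,x\mapsto c(x,\mathbf a)_\alpha\,\bigr]_{\mathcal F_\alpha}.$$
By (a), almost all $x$ satisfy $x(\alpha)\ge(\bigwedge\mathbf a)(\alpha)$, so this is an element of $G^*_{\alpha,(\bigwedge\mathbf a)(\alpha)}$. By (b), it is zero for all but finitely many $\alpha$. It is alternating in $\mathbf a$ because $c$ is alternating. Hence $b\in C^{n-1}(A,\mathcal G^*)$.

Let $\mathbf a=(a_0,\dots,a_n)\in A^{n+1}$. Whenever $x(\alpha)\ge\max_ia_i(\alpha)$, the equation $dc(x,\mathbf a)_\alpha=0$ reads
$$c(\mathbf a)_\alpha=\sum_{i=0}^n(-1)^ic(x,\mathbf a^i)_\alpha\qquad\text{in }G_{\alpha,(\bigwedge\mathbf a)(\alpha)}.$$
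By (a), this holds for $\mathcal F_\alpha$-almost all $x$. Therefore $c{\restriction}A=db$ in $C^n(A,\mathcal G^*)$.

By (H2), the sequence
$$h^{n-1}(A,\mathcal G^*/\mathcal G)\longrightarrow h^n(A,\mathcal G)\longrightarrow h^n(A,\mathcal G^*)$$
is exact. Its first term is zero by (5). So $c{\restriction}A$ already represents $0$ in $h^n(A,\mathcal G)$.

By (H3), after setting finitely many coordinates of $c$ to zero, we have $c{\restriction}A=de$ for some $e\in C^{n-1}(A,\mathcal G)$. Extend $e$ by zero to a cochain on $X$. The cocycle $c-de$ vanishes on $A^{n+1}$, so it is a coboundary by (5) and Lemma 3. Hence $c$ represents $0$ in $h^n(X,\mathcal G)$. This proves (4), and with it Theorem 1. ∎

## 6. Consequences of the improved bound

Bannister asked whether it is consistent that $\lim^n\mathbf A_{2^{\aleph_0}}=0$ for all $n\ge1$ [B1, Question 7.3], and later asked this for $n=2$ alone [B2, §4]. The hypothesis $\chi\ge\beth_\omega(\kappa)$ always pushes the continuum above $\kappa$, but Theorem 1 allows $\kappa=\chi$.

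**Corollary 4.** *If $\chi=\chi^{\aleph_0}\ge\aleph_\omega$, then $\operatorname{Add}(\omega,\chi)$ forces that (1) is an isomorphism for every $n$, every $\kappa\le2^{\aleph_0}$ and every $\Omega_\kappa$ system. In particular, it forces $\lim^n\mathbf A_{2^{\aleph_0}}=0$ for all $n\ge1$.*

*Proof.* In the extension $2^{\aleph_0}=\chi$, and Theorem 1 applies to every $\kappa\le\chi$. The towers defining $\mathbf A_\kappa$ have surjective bonding maps, so their higher derived limits vanish. ∎

**Sharpness.** Let $N\ge1$, let $H=\bigoplus_{\omega_N}\mathbb Z$, and let $\mathcal G$ be the $\Omega_\omega$ system with $G_{\alpha,k}=H^k$ and the projections as bonding maps. Casarosa and Lambie-Hanson proved that if the dominating number $\mathfrak d$ equals $\aleph_N$, then $\lim^NG\ne0$ [CL, Theorem A]. In that case (1) fails in degree $N$, since its left side is zero. Adding $\aleph_N$ Cohen reals to a model of GCH gives $\mathfrak d=\aleph_N$. So already for $\kappa=\omega$, neither $\aleph_{N+1}$ nor $\aleph_\omega$ can be lowered in Theorem 1.

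We do not determine whether the hypothesis $\chi\ge\kappa$ is necessary.
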